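\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{co}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\Av}{\mathsf{P}}
\def\eps{\varepsilon}

\title{Optimal Strong Approximation in Hidden Markov Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the log-likelihood of a finite-state hidden Markov model, jointly with any finite number of its derivatives, can be coupled with a Brownian motion so that the error up to time $n$ is $O(\log n)$, with an exponential tail. The limiting covariance may be singular, and the rate is optimal whenever it is nonzero. We deduce the exact order of the error in the functional central limit theorem and an optimal strong approximation of the maximum likelihood estimator. The best rate previously known for sums of this type was $O((\log n)^2)$, in the scalar case. The same proof gives the rate $O(\log n)$ for H\"older observables of the doubling map, as conjectured by Cuny, Dedecker, Korepanov and Merlev\`ede.
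\end{abstract}

\section{Main Results and Related Work}\label{main}

Let $Y=(Y_i)_{i\in\mathbb Z}$ be a stationary Markov chain on a finite set $\mathcal Y$. Pass it through a memoryless channel with transition matrix $\Pi$ and finite output alphabet $\mathcal Z$, and call the output $Z$. The transition matrix $\Delta^\theta$ of $Y$ depends analytically on a parameter $\theta$ in a bounded domain $\Omega\subset\R^{d_0}$. We write $p^\theta(z_1^n)$ for the probability of the output word $z_1^n=(z_1,\dots,z_n)$ under $\theta$, while $P$ and $E$ refer to the true parameter $\theta_0$. The only assumption we need is the first of the two made by Han~\cite{Han}:
\begin{enumerate}
\item[(I)] All entries of $\Pi$ are positive, and every $\Delta^\theta$, $\theta\in\Omega$, is irreducible and aperiodic.
\end{enumerate}
Fix multi-indices $\alpha_1,\dots,\alpha_d$, the zero multi-index being allowed, and put $\ell_0(\theta)=0$ and
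$$
\ell_n(\theta)=\big(\partial_\theta^{\alpha_i}\log p^\theta(Z_1^n)\big)_{i\le d},\qquad
L(\theta)=\lim_{n\to\infty}\frac{E[\ell_n(\theta)]}{n},\qquad
\Sigma(\theta)=\lim_{n\to\infty}\frac{\Cov(\ell_n(\theta))}{n}.
$$
Throughout, $B$ denotes a standard Brownian motion of the appropriate dimension, defined on an enlargement of the probability space. The error of approximation by $B$ is
$$
R_n(\theta)=\max_{k\le n}\big|\ell_k(\theta)-kL(\theta)-\Sigma(\theta)^{1/2}B(k)\big|.
$$

Our principal result is an almost sure invariance principle with logarithmic error.

\begin{thm}\label{HMM-KMT}
Under Condition (I), the limits $L(\theta)$ and $\Sigma(\theta)$ exist. For each $\theta\in\Omega$ there are a Brownian motion $B$ and constants $c,C>0$ such that
$$
P\big(R_n(\theta)\ge C\log n+x\big)\le e^{-cx}\qquad\text{for all } n\ge2,\ x\ge0.
$$
In particular, $R_n(\theta)=O(\log n)$ almost surely. The constants can be chosen uniformly on any compact subset of $\Omega$ on which $\Sigma(\theta)$ has constant rank.
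\end{thm}

Han~\cite[Theorem 1.3]{Han}, using the method of Philipp and Stout~\cite{PS}, obtained the error $O(n^{1/3+\eps})$ for $d=1$ and $\Sigma(\theta)>0$. Up to a bounded term, $\ell_n(\theta)$ is an ergodic sum of a H\"older function over a Markov shift, and much more is known for such sums. Gou\"ezel's spectral method~\cite{Gou} gives $O(n^{1/4+\eps})$ in every dimension. The method of Berkes, Liu and Wu~\cite{BLW} gives $o(n^\eps)$; see Korepanov~\cite{Kor} for dynamical systems and Karmakar and Wu~\cite{KW} for vector time series. The best rate we know of is $O((\log n)^2)$, proved for scalar observables by Cuny, Dedecker, Korepanov and Merlev\`ede~\cite{CDKM}. They conjectured that the correct rate is $O(\log n)$, leaving this open even for the doubling map.

For independent summands, the rate $O(\log n)$ is the theorem of Koml\'os, Major and Tusn\'ady~\cite{KMT}, extended to vectors by Einmahl~\cite{Ein} and Zaitsev~\cite{Zai}. Merlev\`ede and Rio~\cite{MR} reached it for bounded functionals of geometrically ergodic Harris chains, and Bashtova and Shashkin~\cite{BS} for vector-valued cumulative processes. These last two results rest on regeneration and do not cover $\ell_n(\theta)$. The log-likelihood is an additive functional of a chain that includes the filter. The filter stays in a countable set determined by its initial value, so this chain is in general not Harris recurrent.

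No nontrivial model admits a better rate.

\begin{thm}\label{HMM-Lower}
Suppose that Condition (I) holds and $\Sigma(\theta)\ne0$. There is $c>0$ such that, for every choice of the Brownian motion $B$,
$$
\liminf_{n\to\infty}R_n(\theta)/\log n\ge c\qquad\text{a.s.}
$$
\end{thm}

The proof is the classical Erd\H os--R\'enyi increment argument (see~\cite{CR}), which we include for completeness.

We turn to the error in the central limit theorem. Let $\Xi_n$ be the random polygonal function on $[0,1]$ with $\Xi_n(k/n)=n^{-1/2}(\ell_k(\theta)-kL(\theta))$. Let $\pi_n(\theta)$ be the Prokhorov distance between the laws of $\Xi_n$ and $\Sigma(\theta)^{1/2}B$ on $C([0,1],\R^d)$ with the supremum norm.

\begin{thm}\label{HMM-FCLT}
Suppose that Condition (I) holds and $\Sigma(\theta)\neq0$. There are $c,C>0$ such that, for all large $n$,
$$
c\,\frac{\log n}{\sqrt n}\le\pi_n(\theta)\le C\,\frac{\log n}{\sqrt n}.
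$$
The upper bound holds for all $n\ge 2$ and is uniform in $\theta$ in the sense of Theorem~\ref{HMM-KMT}.
\end{thm}

This gives a Berry--Esseen bound $O(n^{-1/2}\log n)$ for every Lipschitz functional of the path whose limit law has a bounded density, such as the running maximum of a nondegenerate component. The bound in~\cite[Theorem 1.2]{Han} is $O(n^{-1/4+\eps})$ and concerns the endpoint alone. For the endpoint, the sharper rate $O(n^{-1/2})$ already follows from the Nagaev--Guivarc'h method~\cite{GH}, and Jirak~\cite{Jir16,Jir26} has proved that rate under much weaker dependence assumptions. What is new in Theorem~\ref{HMM-FCLT} is the sharp rate for the whole path.

Finally, we consider estimation. Let
$$
\mathsf J=-\lim_{n\to\infty}E\big[\nabla_\theta^2\log p^{\theta_0}(Z_1^n)\big]/n
$$
be the Fisher information rate. Given estimators $\theta_n\in\Omega$, let $\mathcal E$ be the event that $\theta_n\to\theta_0$ and that $\theta_n$ maximizes $p^\theta(Z_1^n)$ for all large $n$.

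\begin{thm}\label{HMM-MLE}
Suppose that Condition (I) holds and $\mathsf J$ is nonsingular. There is a Brownian motion $B$ such that, almost surely on $\mathcal E$,
$$
\theta_n-\theta_0=\frac{\mathsf J^{-1/2}B(n)}{n}+O\Big(\frac{\log n}{n}\Big).
$$
For every Brownian motion $B$, the part of $\mathcal E$ on which the remainder is $o(n^{-1}\log n)$ has probability zero.
\end{thm}

Consistency and asymptotic normality of the maximum likelihood estimator go back to Baum and Petrie~\cite{BP}; see also~\cite{BRR}. As in the deviation bound of~\cite[Theorem 1.6]{Han}, we take consistency as given.

\section{Strong Approximation under an Analytic Eigenfunction Condition}\label{general}

Write $\mathbb B_r=\{w\in\mathbb C^d:|w|<r\}$ and $w\cdot w'=\sum_iw_iw_i'$. We call a function on $\mathbb B_r$ \emph{real holomorphic} if it is holomorphic and takes real values at real points. Let $X_1,X_2,\dots$ be random vectors in $\R^d$ adapted to a filtration $(\F_k)_{k\ge0}$, and let $S_k=X_1+\dots+X_k$. For positive constants $r,M,\kappa$, consider the following conditions.
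\begin{enumerate}
\item[(a)] [exponential moment] $E[e^{r|X_k|}\mid\F_{k-1}]\le M$ for all $k\ge1$.
\item[(b)] [analytic eigenfunction] There are a deterministic function $\Lambda$ and $\F_k$-measurable random functions $h_k$, $k\ge 0$, all real holomorphic and bounded by $M$ on $\mathbb B_r$, such that $\Lambda(0)=0$, $h_k(0)=1$ and
$$
E\big[e^{w\cdot X_k}h_k(w)\mid\F_{k-1}\big]=e^{\Lambda(w)}h_{k-1}(w),\qquad w\in\mathbb B_r,\ k\ge1.
$$
\item[(c)] [nondegeneracy] $\nabla^2\Lambda(0)\ge\kappa\,\Id$.
\end{enumerate}
Only small $w$ appear here. There is no smoothness, non-lattice or minorization hypothesis.

\begin{thm}\label{KMT-general}
Let Conditions (a), (b) and (c) hold, and put $L=\nabla\Lambda(0)$ and $\Sigma=\nabla^2\Lambda(0)$. There is a Brownian motion $B$ such that
\begin{equation}\label{exp-moment}
E\exp\Big(c\max_{k\le n}\big|S_k-kL-\Sigma^{1/2}B(k)\big|\Big)\le n^C\qquad\text{for all }n\ge2,
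\end{equation}
where $c,C>0$ depend only on $d,r,M,\kappa$.
\end{thm}

For exponentially forgetting functions of a hidden Markov chain, (a) and (b) hold automatically and (c) can be dropped.

\begin{thm}\label{KMT-forgetting}
Let $Z$ be the output of a finite memoryless channel $\Pi$ whose input $Y$ is a stationary finite Markov chain with irreducible aperiodic transition matrix $\Delta$. Let $0<\rho<1$, and let $f$ be an $\R^d$-valued function of left-infinite words such that $|f|\le M$ and
$$
|f(\mathbf z)-f(\mathbf z')|\le M\rho^n\quad\text{whenever the last $n\ge 0$ letters of $\mathbf z$ and $\mathbf z'$ agree.}
$$
Put $X_k=f(Z_{-\infty}^k)$ and $L=E[X_1]$. Then $\Cov(S_n)=n\Sigma+O(\sqrt n)$ for some matrix $\Sigma\ge0$, and \eqref{exp-moment} holds for some Brownian motion $B$. The $O$-constant depends only on $d,M,\rho,\Delta,\Pi$. The constants in \eqref{exp-moment} depend only on these data and on a positive lower bound for the nonzero eigenvalues of $\Sigma$.
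\end{thm}

\begin{co}\label{doubling}
Let $Tx=2x \bmod 1$ on $[0,1)$ with Lebesgue measure, and let $\varphi:[0,1]\to\R^d$ be H\"older continuous. Then $S_n=\sum_{k=0}^{n-1}\varphi\circ T^k$ satisfies \eqref{exp-moment} with $L=\int\varphi$ and $\Sigma=\lim\Cov(S_n)/n$.
\end{co}

This is the conjecture for the doubling map made after the main theorem of~\cite{CDKM}. The same rate is expected there for all nonuniformly expanding maps with exponential return times. We do not prove that wider statement.

\section{Proofs of the Theorems in Section~\ref{general}}

The proof of Theorem~\ref{KMT-general} has three steps. The first two use blocks of length $m$, and each moves the path by $O(m)$ outside a probability $n^Ce^{-cm}$.
\begin{enumerate}
\item The block sums are replaced by independent vectors with a density (Lemma~\ref{decoupling}). No gaps are left between blocks. Instead, the functions $h_k$ provide random corrections that telescope, in a distributional analogue of Gordin's coboundary decomposition~\cite{Gor}.
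\item The independent vectors are replaced by Gaussian ones (Lemmas~\ref{stein}--\ref{interpolation}).
\item The comparisons obtained for different $m$ are merged into one coupling (Lemma~\ref{merging}).
\end{enumerate}
Step 2 is close in content to the result of G\"otze and Zaitsev~\cite{GZ} on smooth, almost Gaussian summands, but we give a direct proof. Stein kernels were introduced into strong approximation by Chatterjee~\cite{Cha}, and their use to bound transport along a Gaussian interpolation appears in Ledoux, Nourdin and Peccati~\cite{LNP}. The dyadic structure comes from~\cite{KMT}.

\subsection{Key Lemmas}

We assume (a), (b) and (c). Constants $c,C>0$, including those in $O$-terms, depend only on $d,r,M,\kappa$ and may change from line to line. Cauchy's estimates bound $L$ and $\Sigma$. Replacing $X_k$ by $\Sigma^{-1/2}(X_k-L)$ and adjusting $r,M$, we may therefore assume
$$
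\nabla\Lambda(0)=0,\qquad\nabla^2\Lambda(0)=\Id.
$$
Again by Cauchy's estimates, there is a constant $\delta\in(0,r/4)$ such that
\begin{equation}\label{delta}
\|\nabla^2\Lambda-\Id\|_{\rm op}\le\tfrac12\quad\text{and}\quad|h_k-1|\le\tfrac12\quad\text{on }\mathbb B_{4\delta}.
\end{equation}
On this ball $|\Lambda(w)-w\cdot w/2|\le|w|^2/4$, so for real $u,t$,
\begin{equation}\label{real-part}
\operatorname{Re}\Lambda(u+it)\le\tfrac34|u|^2-\tfrac14|t|^2.
\end{equation}

Fix an even smooth function $\chi:\R^d\to[0,1]$ that equals $1$ for $|t|\le\delta$ and $0$ for $|t|\ge2\delta$. Let $\mathcal A$ be the class of real holomorphic functions on $\mathbb B_{4\delta}$ bounded by $2$. For an integer $m\ge1$ and $a\in\mathcal A$, set
$$
Q_a(x)=\frac1{(2\pi)^d}\int\chi(t)\,a(it)\,e^{m\Lambda(it)-it\cdot x}\,dt,\qquad
D=\{x\in\R^d:|x|\le\delta m/8\}.
$$
Then $Q_a$ is a real Schwartz function with Fourier transform
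$$
\int e^{it\cdot x}Q_a(x)\,dx=\chi(t)a(it)e^{m\Lambda(it)}.
$$
In particular $\int Q_a=a(0)$. The first lemma is a saddle-point estimate of classical type.

\begin{lem}\label{saddle}
The following hold uniformly in $a\in\mathcal A$ and $m\ge 1$.
\begin{enumerate}
\item $\int_{D^c}(1+|x|)\,|Q_a(x)|\,dx\le Ce^{-cm}$.
\item For $x\in D$ there are $u(x)\in\R^d$ and $v(x)>0$, not depending on $a$, such that
$$
Q_a(x)=v(x)\big(a(u(x))+O(m^{-1/2})\big),\quad|u(x)|\le\frac{2|x|}m,\quad v(x)\le Cm^{-d/2}e^{-|x|^2/(9m)}.
$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $\psi$ be a fixed smooth function supported in $\{\delta\le|t|\le2\delta\}$, and let $u\in\R^d$ with $|u|\le\delta/4$. By \eqref{real-part} and Cauchy's estimates, the $t$-derivatives of $\psi(t)a(u+it)e^{m\Lambda(u+it)}$ up to order $d+2$ are $O(m^{d+2}e^{-13\delta^2m/64})$. Integration by parts gives
\begin{equation}\label{annulus}
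\Big|\int\psi(t)a(u+it)e^{m\Lambda(u+it)-it\cdot x}\,dt\Big|\le\frac{Ce^{-\delta^2m/8}}{(1+|x|)^{d+2}}.
\end{equation}
Put $F(w)=a(w)e^{m\Lambda(w)-w\cdot x}$. Since $F$ is holomorphic,
$$
\frac d{ds}\int\chi(t)F(su+it)\,dt=i\int(u\cdot\nabla\chi(t))\,F(su+it)\,dt.
$$
Integrate over $s\in[0,1]$ and apply \eqref{annulus}. Whenever $|u|\le\delta/4$ and $u\cdot x\ge0$, we obtain
\begin{equation}\label{shift}
Q_a(x)=\frac1{(2\pi)^d}\int\chi(t)F(u+it)\,dt+O\Big(\frac{e^{-\delta^2m/8}}{(1+|x|)^{d+2}}\Big).
\end{equation}

1. For $x\notin D$ take $u=\delta x/(16|x|)$. Then $\frac34m|u|^2\le\frac38u\cdot x$, so by \eqref{real-part} the integral in \eqref{shift} is $O(e^{-\delta|x|/32})$. Integrating over $D^c$ proves Part 1.

2. Let $x\in D$. By \eqref{delta}, the map $u\mapsto x/m+u-\nabla\Lambda(u)$ is a contraction of the closed real ball of radius $2|x|/m\le\delta/4$. Its fixed point $u=u(x)$ satisfies $\nabla\Lambda(u)=x/m$. Hence $u\cdot x\ge0$ and $|x|/m\le\frac32|u|$. The number
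$$
\Lambda^*=u\cdot x-m\Lambda(u)=m\int_0^1s\,u\cdot\nabla^2\Lambda(su)u\,ds
$$
lies between $m|u|^2/4$ and $3m|u|^2/4$. Therefore
\begin{equation}\label{legendre}
|x|^2/(9m)\le\Lambda^*\le3\delta^2m/64.
\end{equation}
Let $H=\nabla^2\Lambda(u)$, a real symmetric matrix with eigenvalues in $[\frac12,\frac32]$, and let
$$
\Theta(t)=\Lambda(u+it)-\Lambda(u)-it\cdot\nabla\Lambda(u).
$$
For $|t|\le2\delta$, Taylor's formula gives $\operatorname{Re}\Theta(t)\le-|t|^2/4$ and $\Theta(t)=-t\cdot Ht/2+O(|t|^3)$. Since $e^{\Lambda^*}F(u+it)=a(u+it)e^{m\Theta(t)}$ and $|1-\chi(t)|\le C|t|$, we have for all $t\in\R^d$
$$
\big|e^{\Lambda^*}\chi(t)F(u+it)-a(u)e^{-mt\cdot Ht/2}\big|\le C(|t|+m|t|^3)e^{-m|t|^2/4}.
$$
The right side has integral $O(m^{-(d+1)/2})$. Take $v(x)=(2\pi m)^{-d/2}(\det H)^{-1/2}e^{-\Lambda^*}$. By \eqref{legendre}, $v$ obeys the stated bound, and the error term in \eqref{shift} is $O(m^{-1/2}v(x))$. This proves Part 2.
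\end{proof}

From here on $m\ge m_0$, where $m_0$ is a sufficiently large constant. If $a=1$ or $a=h_k$, then \eqref{delta} and Lemma~\ref{saddle} show that $Q_a>0$ on $D$. Thus $q_a=Q_a\mathbf 1_D/\int_DQ_a$ is a probability density, and
\begin{equation}\label{q-Q}
\|q_a-Q_a\|_{L^1}\le Ce^{-cm}.
\end{equation}
Let $\xi_1,\xi_2,\dots$ be independent vectors with density $q_1$ (the case $a=1$).

On $(\R^d)^K$ we use the norm $\|x\|=\max_k|x_k|$, and $A^\lambda$ is the closed $\lambda$-neighborhood of a set $A$. For random elements $V,V'$ of this space, write $V\preceq_{\lambda,\eta}V'$ if
$$
P(V\in A)\le P(V'\in A^\lambda)+\eta\quad\text{for every closed set }A.
$$
This relation depends only on the two laws. It holds if $P(\|V-V'\|>\lambda)\le\eta$, it is preserved by $1$-Lipschitz maps, and it is transitive provided the parameters are added.

The next lemma removes the dependence.

\begin{lem}\label{decoupling}
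For every $K\ge1$,
$$
(S_{km})_{k\le K}\preceq_{\lambda,\eta}(\xi_1+\dots+\xi_k)_{k\le K}\quad\text{with}\quad\lambda=\delta m/4,\quad\eta=CKe^{-cm}.
$$
\end{lem}

\begin{proof}
Enlarge the probability space by vectors $W_0,\dots,W_K\in D$ such that $W_k$ has conditional density $q_{h_{km}}$ given all the original variables. Take the $\xi_i$ independent of everything else. Put $U_k=S_{km}-S_{(k-1)m}$. We claim that
\begin{equation}\label{exchange}
\big\|\mathrm{Law}(U_k+W_k\mid\F_{(k-1)m})-\mathrm{Law}(W_{k-1}+\xi_k\mid\F_{(k-1)m})\big\|_{\rm TV}\le Ce^{-cm}.
\end{equation}
By \eqref{q-Q}, the first conditional density is within $Ce^{-cm}$ in $L^1$ of
\begin{align*}
E\big[Q_{h_{km}}(x-U_k)\mid\F_{(k-1)m}\big]
&=\frac1{(2\pi)^d}\int\chi(t)e^{m\Lambda(it)-it\cdot x}E\big[e^{it\cdot U_k}h_{km}(it)\mid\F_{(k-1)m}\big]\,dt\\
&=\frac1{(2\pi)^d}\int\chi(t)h_{(k-1)m}(it)e^{2m\Lambda(it)-it\cdot x}\,dt,
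\end{align*}
where we applied Condition (b) $m$ times. The second conditional density is within $Ce^{-cm}$ of $Q_{h_{(k-1)m}}*Q_1$, which is the same integral with $\chi^2$ in place of $\chi$. Now \eqref{annulus}, with $\psi=\chi-\chi^2$, $u=0$ and $2m$ in place of $m$, proves \eqref{exchange}.

For $0\le k\le K$ define $H^k\in(\R^d)^K$ by
$$
H^k_i=\begin{cases}S_{im},&i\le k,\\ S_{km}+W_k+\xi_{k+1}+\dots+\xi_i,&i>k.\end{cases}
$$
For $k\ge1$, let $\hat H^k$ be obtained by adding $W_k$ to the $k$th coordinate of $H^k$. Both $\hat H^k$ and $H^{k-1}$ are given by the same function of
$$
(S_m,\dots,S_{(k-1)m}),\qquad V,\qquad(\xi_{k+1},\dots,\xi_K),
$$
with $V=U_k+W_k$ in the first case and $V=W_{k-1}+\xi_k$ in the second. The last group is independent of the other two. By \eqref{exchange}, the laws of $\hat H^k$ and $H^{k-1}$ are within $Ce^{-cm}$ in total variation.

Given a closed set $A$, put $A_k=A+(\{0\}^k\times D^{K-k})$. If $H^k\in A_k$, then $\hat H^k\in A_{k-1}$. Hence
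$$
P(H^k\in A_k)\le P(H^{k-1}\in A_{k-1})+Ce^{-cm}.
$$
Iterate from $k=K$, where $H^K=(S_{im})_{i\le K}$ and $A_K=A$, down to $k=1$. Finally, $H^0\in A_0$ implies $(\xi_1+\dots+\xi_i)_{i\le K}\in A^{\delta m/4}$, because $W_0\in D$.
\end{proof}

The vector $\xi_1$ has an approximate Stein kernel whose fluctuations are of order $\sqrt m$. For matrices, $|\cdot|$ denotes the Frobenius norm.

\begin{lem}\label{stein}
There is a bounded function $b$ from $D$ to the real symmetric $d\times d$ matrices such that $E[b(\xi_1)]=0$, $E[e^{c|b(\xi_1)|^2}]\le C$, and
$$
\Big|E[\xi_1\psi(\xi_1)]-E\big[(m\,\Id-\sqrt m\,b(\xi_1))\nabla\psi(\xi_1)\big]\Big|\le Ce^{-cm}\big(\|\psi\|_\infty+\|\nabla\psi\|_\infty\big)
$$
for every $C^1$ function $\psi:\R^d\to\R$ that is bounded and has a bounded gradient.
\end{lem}

\begin{proof}
Let $\Gamma(w)=\int_0^1\nabla^2\Lambda(sw)\,ds$. This matrix is symmetric, its entries belong to $\mathcal A$, and it satisfies $\Gamma(0)=\Id$ and $\Gamma(w)w=\nabla\Lambda(w)$. Define $Q_\Gamma$ entrywise. The vector fields $xQ_1(x)$ and $\operatorname{div}Q_\Gamma(x)$ have Fourier transforms
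$$
\big(m\chi(t)\nabla\Lambda(it)-i\nabla\chi(t)\big)e^{m\Lambda(it)}\qquad\text{and}\qquad-\chi(t)\nabla\Lambda(it)e^{m\Lambda(it)}.
$$
So \eqref{annulus} gives $\|xQ_1+m\operatorname{div}Q_\Gamma\|_{L^1}\le Ce^{-cm}$, and integration by parts yields
$$
\int x\,\psi\,Q_1\,dx=m\int Q_\Gamma\nabla\psi\,dx+O(e^{-cm}\|\psi\|_\infty).
$$
Put $\mathsf T=Q_\Gamma/Q_1$ on $D$. By Part 1 of Lemma~\ref{saddle} we may restrict the integrals to $D$ and normalize. Using also $\int Q_\Gamma=\Id$, we get
\begin{gather*}
E[\xi_1\psi(\xi_1)]=mE[\mathsf T(\xi_1)\nabla\psi(\xi_1)]+O\big(e^{-cm}(\|\psi\|_\infty+\|\nabla\psi\|_\infty)\big),\\
E[\mathsf T(\xi_1)]=\Id+O(e^{-cm}).
\end{gather*}
The function $b=\sqrt m\,(E[\mathsf T(\xi_1)]-\mathsf T)$ is therefore centered and satisfies the approximate identity. By Part 2 of Lemma~\ref{saddle}, $\mathsf T(x)=\Id+O(|x|/m+m^{-1/2})$, so $|b(x)|\le C(1+|x|/\sqrt m)$. The same lemma gives $q_1(x)\le Cm^{-d/2}e^{-|x|^2/(9m)}$, and the exponential moment follows.
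\end{proof}

Let $K=2^N$ with $N\ge1$, and let $\bb$ be the block diagonal matrix on $(\R^d)^K$ with blocks $b_k=b(\xi_k)$. Let $g=(g_1,\dots,g_K)$ be a standard Gaussian vector in $(\R^d)^K$, independent of the $\xi_k$. Put
$$
\|x\|_*=\max_{k\le K}|x_1+\dots+x_k|.
$$
In general $\|\bb g\|_*$ is of order $\sqrt K$. However, $\bb$ will only be paired with Hessians, so we are free to add an antisymmetric matrix to it. A suitable choice reduces $\sqrt K$ to $\log K$.

\begin{lem}\label{triangular}
There is a matrix $\tilde\bb$, depending linearly on $\bb$, such that
$$
\tilde\bb+\tilde\bb^{\top}=2\bb\qquad\text{and}\qquad E\big[e^{c\|\tilde\bb g\|_*}\big]\le K^C.
$$
\end{lem}

\begin{proof}
Let $\Av_j$ be the orthogonal projection that averages a sequence over each dyadic interval of length $2^j$ in $\{1,\dots,K\}$, so that $\Av_0=\Id$. Define
$$
\tilde\bb=\Av_N\bb\Av_N+\sum_{j=1}^N(\Av_{j-1}-\Av_j)\,\bb\,(\Av_{j-1}+\Av_j).
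$$
The symmetric part of the $j$th summand is $\Av_{j-1}\bb\Av_{j-1}-\Av_j\bb\Av_j$. By telescoping, the symmetric part of $\tilde\bb$ is $\bb$.

For a sequence $y$ and an interval $I$, write $y_I=\sum_{i\in I}y_i$. Put $\omega(I)=(|b_I|^2+|g_I|^2)/|I|$. Fix $k\le K$. Let $J$ be the dyadic interval of length $2^j$ containing $k$, with halves $J'$ and $J''$. The sequence $(\Av_{j-1}-\Av_j)y$ sums to zero over every dyadic interval of length $2^j$, and it equals $\pm(y_{J'}-y_{J''})/|J|$ on the two halves of $J$. Its $k$th partial sum thus has length at most $|y_{J'}-y_{J''}|/2$. For $y=\bb(\Av_{j-1}+\Av_j)g$ we have
$$
y_{J'}=b_{J'}(3g_{J'}+g_{J''})/|J|,\qquad y_{J''}=b_{J''}(g_{J'}+3g_{J''})/|J|,
$$
so this partial sum is at most $C(\omega(J')+\omega(J''))$. The partial sums of $\Av_N\bb\Av_Ng$ are at most $\omega(\{1,\dots,K\})$. Consequently,
\begin{equation}\label{branch}
\|\tilde\bb g\|_*\le C\max_{k\le K}\sum_{I\in\mathcal I_k}\omega(I),
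\end{equation}
where $\mathcal I_k$ is a family of $2N+1$ dyadic intervals, at most two of each length.

Let $\mathsf U$ be the matrix with rows $|I|^{-1/2}\mathbf 1_I$, $I\in\mathcal I_k$. Rows belonging to intervals of lengths $2^i$ and $2^j$ have inner product at most $2^{-|i-j|/2}$. The row sums of $\mathsf U\mathsf U^\top$ are therefore bounded, and $\|\mathsf U\|_{\rm op}\le C$.

Let $\beta\in\R^K$ list one fixed entry of $b_1,\dots,b_K$, or one fixed coordinate of $g_1,\dots,g_K$. Its components are independent, centered and, by Lemma~\ref{stein}, uniformly sub-Gaussian. Thus $E[e^{y\cdot\beta}]\le e^{C|y|^2}$ for all $y\in\R^K$. If $\zeta$ is an independent standard Gaussian vector in $\R^{2N+1}$ and $c_1$ is a small enough constant, then
$$
E\big[e^{c_1|\mathsf U\beta|^2}\big]=E\big[e^{\sqrt{2c_1}\,\zeta\cdot\mathsf U\beta}\big]\le E\big[e^{Cc_1|\zeta|^2}\big]\le2^{2N+1}.
$$
The sum $\sum_{I\in\mathcal I_k}\omega(I)$ consists of $d^2+d$ terms of the form $|\mathsf U\beta|^2$. By H\"older's inequality and \eqref{branch}, bounding the maximum over $k$ by a sum, $E[e^{c\|\tilde\bb g\|_*}]\le K\,2^{2N+1}\le K^4$.
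\end{proof}

\begin{lem}\label{interpolation}
For $K=2^N$ with $N\ge1$,
$$
(\xi_1+\dots+\xi_k)_{k\le K}\preceq_{\lambda,\eta}(B(km))_{k\le K}\quad\text{with}\quad\lambda=5m,\quad\eta=K^Ce^{-cm}.
$$
\end{lem}

\begin{proof}
We work with increments. Let $\xi=(\xi_1,\dots,\xi_K)$, let $A\subset(\R^d)^K$ be closed and nonempty, and let $\tau_0$ be the $\|\cdot\|_*$-distance to $A$. We must show that
\begin{equation}\label{goal}
P(\xi\in A)\le P\big(\tau_0(\sqrt m\,g)\le5m\big)+K^Ce^{-cm}.
\end{equation}
Convolve $\tau_0$, in each of its $dK$ scalar variables, with a fixed smooth probability density rescaled to have support in $[-1/(dK),1/(dK)]$. The resulting smooth function $\tau$ is $1$-Lipschitz for $\|\cdot\|_*$ and satisfies $|\tau-\tau_0|\le1$. Its first partial derivatives are bounded by $1$ and its second partial derivatives by $CK$.

Fix a smooth nonincreasing function $\vartheta$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For $0\le s\le\pi/2$ put
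$$
\phi_s(x)=\vartheta(\tau(x)-ms),\qquad V_s=\xi\cos s+\sqrt m\,g\sin s,\qquad F(s)=E[\phi_s(V_s)].
$$
Then $F(0)\ge P(\xi\in A)$ and $F(\pi/2)\le P(\tau_0(\sqrt m\,g)\le3+\pi m/2)$. It therefore suffices to prove $F'\ge-K^Ce^{-cm}$.

Below, all derivatives of $\phi_s$ are evaluated at $V_s$. Apply Lemma~\ref{stein} to each $\xi_k$ with the other variables fixed, and use Gaussian integration by parts for $g$. This gives
\begin{align*}
E[\xi\cdot\nabla\phi_s]&=\cos s\;E\tr\big((m\,\Id-\sqrt m\,\bb)\nabla^2\phi_s\big)+O(K^2e^{-cm}),\\
E[\sqrt m\,g\cdot\nabla\phi_s]&=m\sin s\;E\tr\nabla^2\phi_s.
\end{align*}
Since $\tilde\bb$ is independent of $g$ and has symmetric part $\bb$, we also have
$$
E[(\tilde\bb g)\cdot\nabla\phi_s]=\sqrt m\sin s\;E\tr(\bb\nabla^2\phi_s).
$$
Combining the three identities,
$$
E\Big[\frac{dV_s}{ds}\cdot\nabla\phi_s\Big]=\cos s\;E[(\tilde\bb g)\cdot\nabla\phi_s]+O(K^2e^{-cm}).
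$$
Write $G_s=|\vartheta'(\tau(V_s)-ms)|\le C$. Then $\partial_s\phi_s=mG_s$, and the Lipschitz property of $\tau$ gives $|y\cdot\nabla\phi_s|\le G_s\|y\|_*$ for every $y$. Hence
$$
F'(s)\ge E\big[G_s\,(m-\|\tilde\bb g\|_*)\big]-CK^2e^{-cm}\ge-CE\big[(\|\tilde\bb g\|_*-m)_+\big]-CK^2e^{-cm}.
$$
By Lemma~\ref{triangular}, the right side is at least $-K^Ce^{-cm}$. This proves \eqref{goal}.
\end{proof}

The last lemma turns one comparison for each error probability into a single coupling.

\begin{lem}\label{merging}
Let $n\ge2$ and $\mathbf B=(B(k))_{k\le n}$. Suppose that $V\preceq_{C_0\log(n/\eta),\,\eta}\mathbf B$ for every $\eta\in(0,1)$. Then $V$ and $\mathbf B$ can be coupled so that $E[e^{c\|V-\mathbf B\|}]\le n^C$, where $c,C$ depend only on $C_0$.
\end{lem}

\begin{proof}
Let $\mu$ and $\gamma$ be the laws of $V$ and $\mathbf B$, and let $\Phi$ be the standard normal distribution function. The map from increments to partial sums is $\sqrt n$-Lipschitz from the Euclidean norm to $\|\cdot\|$. The Gaussian isoperimetric inequality of Borell and Sudakov--Tsirelson (see~\cite{Bor}) thus gives, for closed $A$,
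\begin{equation}\label{isoperimetry}
\Phi^{-1}(\gamma(A^1))\ge\Phi^{-1}(\gamma(A))+n^{-1/2}.
\end{equation}
For $u\in(0,1)$ put
$$
\bar u=\min(u,1-u),\qquad\eta=\frac{\bar u}{4\sqrt n},\qquad\lambda(u)=1+C_0\log\frac n\eta.
$$
The function $\Phi'\circ\Phi^{-1}$ is concave and positive, with value $(2\pi)^{-1/2}$ at $\frac12$, so it is at least $\frac12\min(s,1-s)$ at $s$. On $[u-\eta,u]$ it is therefore at least $\bar u/4$, and $\Phi^{-1}(u)-\Phi^{-1}(u-\eta)\le n^{-1/2}$. If $\mu(A)\ge u$, the hypothesis gives $\gamma(A^{\lambda(u)-1})\ge u-\eta$. With \eqref{isoperimetry}, we conclude that for closed $A$,
\begin{equation}\label{no-loss}
\mu(A)\ge u\quad\Longrightarrow\quad\gamma(A^{\lambda(u)})\ge u.
\end{equation}

Take $c=1/(2C_0)$. By Kantorovich duality~\cite[Theorem 5.10]{Vil}, the minimum of $E[e^{c\|V-\mathbf B\|}]$ over all couplings equals the supremum of $\int\phi\,d\mu-\int\psi\,d\gamma$ over bounded continuous $\phi,\psi$ with
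$$
\phi(x)-\psi(y)\le e^{c\|x-y\|}\quad\text{for all }x,y.
$$
For such a pair, let $\phi^*(u)=\max\{t:\mu(\phi\ge t)\ge u\}$ and $\psi^*(u)=\max\{t:\gamma(\psi\ge t)\ge u\}$. The closed set $A=\{\phi\ge\phi^*(u)\}$ has $\mu(A)\ge u$, and $\psi\ge\phi^*(u)-e^{c\lambda(u)}$ on $A^{\lambda(u)}$. By \eqref{no-loss}, $\psi^*(u)\ge\phi^*(u)-e^{c\lambda(u)}$. Therefore
$$
\int\phi\,d\mu-\int\psi\,d\gamma=\int_0^1(\phi^*-\psi^*)\,du\le\int_0^1e^{c\lambda(u)}\,du=2e^cn^{3/4}\int_0^1\bar u^{-1/2}\,du\le n^C.\qedhere
$$
\end{proof}

\subsection{Proof of Theorem~\ref{KMT-general}}

We keep the normalization $L=0$, $\Sigma=\Id$.

\emph{A fixed horizon.} Let $n\ge2$ and $m\ge m_0$, and let $K$ be the power of two in $[n,2n)$. Chain Lemmas~\ref{decoupling} and~\ref{interpolation}, and apply the $1$-Lipschitz map $(x_k)_{k\le K}\mapsto(x_{\lceil k/m\rceil})_{k\le n}$. This compares $(S_{m\lceil k/m\rceil})_{k\le n}$ with $(B(m\lceil k/m\rceil))_{k\le n}$. By Condition (a) and Markov's inequality, for a large constant $C_1$,
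$$
P\Big(\max_{k\le n}|S_k-S_{m\lceil k/m\rceil}|>C_1m\Big)\le KM^me^{-rC_1m}\le Ke^{-m}.
$$
The same final bound holds for $B$. Hence
$$
(S_k)_{k\le n}\preceq_{Cm,\;n^Ce^{-cm}}(B(k))_{k\le n}\qquad\text{for every }m\ge m_0.
$$
Given $\eta\in(0,1)$, choose $m=\lceil C_2\log(n/\eta)\rceil$ with $C_2$ a large constant. This verifies the hypothesis of Lemma~\ref{merging}. So for each $n\ge 2$ there is a coupling with
\begin{equation}\label{finite}
E\exp\Big(c\max_{k\le n}|S_k-B(k)|\Big)\le n^C.
\end{equation}

\emph{All horizons at once.} Keep $c,C$ fixed as in \eqref{finite}. Put $n_0=0$, $n_j=2^{2^j}$ for $j\ge1$, and
$$
V_j=(S_k-S_{n_{j-1}})_{n_{j-1}<k\le n_j}.
$$
Let $\gamma_j$ be the law of $(B(k))_{k\le n_j-n_{j-1}}$. Let $\mathcal K_j$ be the set of laws that can be coupled with $\gamma_j$ so that the cost $e^{c\|x-y\|}$ has mean at most $n_j^C$. This set is weakly closed, by tightness of the couplings and Fatou's lemma.

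If $A\in\F_{n_{j-1}}$ has positive probability, then $(X_{n_{j-1}+k})_{k\ge1}$ satisfies (a), (b) and (c) under $P(\cdot\mid A)$, with unchanged constants. By \eqref{finite}, $\mathrm{Law}(V_j\mid A)\in\mathcal K_j$. Take refining finite partitions that generate $\sigma(X_1^{n_{j-1}})$. By martingale convergence, the conditional laws of $V_j$ given these partitions converge weakly, almost surely, to $\mathrm{Law}(V_j\mid X_1^{n_{j-1}})$. This last law therefore belongs to $\mathcal K_j$ almost surely.

For a continuous nonnegative cost, an optimal coupling can be chosen as a measurable function of the marginals~\cite[Corollary 5.22]{Vil}. Adjoin independent uniform variables $\upsilon_1,\upsilon_2,\dots$, and put $\mathcal G_j=\sigma(X_1^{n_j},\upsilon_1,\dots,\upsilon_j)$. Disintegrating the optimal coupling, we obtain $V_j'$, a function of $(X_1^{n_j},\upsilon_j)$, such that
$$
\mathrm{Law}(V_j'\mid\mathcal G_{j-1})=\gamma_j,\qquad E\big[e^{c\|V_j-V_j'\|}\mid\mathcal G_{j-1}\big]\le n_j^C.
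$$
In particular, the $V_j'$ are independent. Concatenating their increments and inserting independent Brownian bridges produces a Brownian motion $B$. If $n\ge2$ and $n_{j-1}<n\le n_j$, then $n_j\le n^2$, and
$$
E\exp\Big(c\max_{k\le n}|S_k-B(k)|\Big)\le E\exp\Big(c\sum_{i\le j}\|V_i-V_i'\|\Big)\le(n_1\cdots n_j)^C\le n_j^{2C}\le n^{4C}.
$$
This proves the theorem.\qed

\subsection{Proof of Theorem~\ref{KMT-forgetting}}

Let $\F_k=\sigma(Y_{-\infty}^k,Z_{-\infty}^k)$. Condition (a) is clear, since $f$ is bounded. We verify (b) by the usual perturbation argument~\cite{GH}.

For a complex function $\phi(y,\mathbf z)$ of a state and a left-infinite word, let $[\phi]$ be the least constant such that $|\phi(y,\mathbf z)-\phi(y,\mathbf z')|\le[\phi]\rho^n$ whenever the last $n\ge0$ letters of $\mathbf z$ and $\mathbf z'$ agree. The norm $\|\phi\|_\infty+[\phi]$ defines a Banach algebra $\mathcal B$. The stationary Markov chain $(Y_k,Z_{-\infty}^k)$ has transition operator
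$$
\mathcal L_0\phi(y,\mathbf z)=\sum_{y',z}\Delta(y,y')\,\Pi(y',z)\,\phi(y',\mathbf zz).
$$
Clearly $[\mathcal L_0^n\phi]\le\rho^n[\phi]$. So $\mathcal L_0^n\phi$ is uniformly within $\rho^n[\phi]$ of a function of $y$ alone, and on such functions $\mathcal L_0$ acts as $\Delta$. Since $\Delta^n$ converges exponentially fast, $\mathcal L_0^n$ converges exponentially fast, in operator norm on $\mathcal B$, to the projection $\phi\mapsto E[\phi(Y_0,Z_{-\infty}^0)]\mathbf 1$. Thus $1$ is a simple isolated eigenvalue of $\mathcal L_0$.

The operators $\mathcal L_w\phi=\mathcal L_0(e^{w\cdot f}\phi)$ depend holomorphically on $w$, and $\|\mathcal L_w-\mathcal L_0\|\le C|w|$ for $|w|\le1$. Hence, for $w$ in a small ball $\mathbb B_r$, the Riesz projection $\mathcal P_w$ of $\mathcal L_w$ for a fixed small circle centered at $1$ is holomorphic and has rank one. Write the corresponding eigenvalue as $e^{\Lambda(w)}$ with $\Lambda(0)=0$, and set
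$$
h_k(w)=(\mathcal P_w\mathbf 1)(Y_k,Z_{-\infty}^k).
$$
Both $\Lambda$ and $h_k$ are real at real $w$, because $\mathcal L_w$ then commutes with complex conjugation. This gives (b). The radius and the bounds come from the resolvent of $\mathcal L_0$ and the norm of $f$, so they depend only on $d,M,\rho,\Delta,\Pi$.

Put $\Sigma=\nabla^2\Lambda(0)$. Differentiating the martingale $e^{w\cdot S_k-k\Lambda(w)}h_k(w)$ at $w=0$ shows that
$$
N_k=S_k-k\nabla\Lambda(0)+\nabla h_k(0)
$$
is a martingale. Its increments are stationary, and taking their mean gives $\nabla\Lambda(0)=L$. Differentiating twice gives $E[N_kN_k^\top]=k\Sigma+O(1)$. So each increment of $N$ has covariance $\Sigma$. As $N_k-(S_k-kL)$ is bounded, we get $\Sigma\ge0$ and $\Cov(S_n)=n\Sigma+O(\sqrt n)$.

The projection of $N_k$ onto $\ker\Sigma$ is almost surely constant in $k$. The projection of $S_k-kL$ onto $\ker\Sigma$ is therefore bounded by a constant. If $\Sigma\neq0$, the projections of the $X_k$ onto the range of $\Sigma$ satisfy (a), (b) and (c), with $\Lambda$ and $h_k$ restricted to the complexified range. Apply Theorem~\ref{KMT-general} to them, and complete the Brownian motion by an independent one in $\ker\Sigma$.\qed

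\subsection{Proof of Corollary~\ref{doubling}}

We use Sinai's device for moving the dependence to one side. Extend the binary digits $\epsilon_1,\epsilon_2,\dots$ of $x$ to an i.i.d.\ sequence indexed by $\mathbb Z$. This is a hidden Markov chain with a single hidden state. Write $\varphi-\int\varphi=\sum_{j\ge1}\varphi_j(\epsilon_1^j)$, where $\varphi_j=E[\varphi\mid\epsilon_1^j]-E[\varphi\mid\epsilon_1^{j-1}]$. H\"older continuity gives $\|\varphi_j\|_\infty\le C\rho^j$ for some $\rho<1$. The function $f(\epsilon_{-\infty}^0)=\sum_j\varphi_j(\epsilon_{1-j}^0)$ thus satisfies the hypothesis of Theorem~\ref{KMT-forgetting}, and
$$
\Big|S_n-n\int\varphi-\sum_{k=1}^nf(\epsilon_{-\infty}^k)\Big|\le2\sum_{j\ge1}j\|\varphi_j\|_\infty<\infty.
$$
The corollary follows.\qed

\section{Proofs of the Main Results}

We assume Condition (I). The one fact needed about the likelihood is the following forgetting estimate. It is taken from~\cite[Lemma 4.1 and Corollary 4.3]{Han} and rests on the complex contraction argument of Han and Marcus~\cite{HM}.

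\begin{lem}\label{forgetting}
Fix a multi-index $\alpha$ and a compact set $\Omega_0\subset\Omega$. There are $C>0$ and $\rho\in(0,1)$ such that, for all $\theta\in\Omega_0$, all $j\ge i\ge0$ and all words $z_{-j}^0$,
\begin{gather*}
\big|\partial_\theta^\alpha\log p^\theta(z_0\mid z_{-i}^{-1})\big|\le C,\\
\big|\partial_\theta^\alpha\log p^\theta(z_0\mid z_{-i}^{-1})-\partial_\theta^\alpha\log p^\theta(z_0\mid z_{-j}^{-1})\big|\le C\rho^i.
\end{gather*}
\end{lem}

\subsection{Proof of Theorem~\ref{HMM-KMT}}

Let $\Omega_0\subset\Omega$ be compact. By Lemma~\ref{forgetting}, the limit
$$
f^\theta(z_{-\infty}^0)=\lim_{j\to\infty}\big(\partial_\theta^{\alpha_i}\log p^\theta(z_0\mid z_{-j}^{-1})\big)_{i\le d}
$$
exists and satisfies the hypothesis of Theorem~\ref{KMT-forgetting}, with the same $M,\rho$ for all $\theta\in\Omega_0$. Since $\log p^\theta(Z_1^n)=\sum_{k\le n}\log p^\theta(Z_k\mid Z_1^{k-1})$, the lemma also gives
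$$
\Big|\ell_n(\theta)-\sum_{k=1}^nf^\theta(Z_{-\infty}^k)\Big|\le\frac C{1-\rho}.
$$
Apply Theorem~\ref{KMT-forgetting} with $\Delta=\Delta^{\theta_0}$. It shows that $L(\theta)$ and $\Sigma(\theta)$ exist and that $E[e^{cR_n(\theta)}]\le n^C$ for all $n\ge2$. Markov's inequality gives the tail bound. Taking $x=(2/c)\log n$ and using the Borel--Cantelli lemma gives $R_n(\theta)=O(\log n)$ almost surely.

The continuous functions $\Cov(\ell_n(\theta))/n$ converge to $\Sigma(\theta)$ uniformly on $\Omega_0$, so $\Sigma$ is continuous there. If its rank is constant on $\Omega_0$, its nonzero eigenvalues are bounded away from zero. The constants are then uniform on $\Omega_0$.\qed

\subsection{Proof of Theorem~\ref{HMM-Lower}}

By Lemma~\ref{forgetting}, the steps of $\ell_k(\theta)-kL(\theta)$ have length at most some constant $M>0$. Let $e$ be a unit eigenvector of $\Sigma(\theta)$ with eigenvalue $\sigma^2>0$, and put $m=\lceil\sigma^2(\log n)/(4M^2)\rceil$. Let $A_n$ be the event that
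$$
e\cdot\big(B(jm)-B((j-1)m)\big)\ge\sqrt{m\log n}\quad\text{for some }1\le j\le n/m.
$$
These increments are independent, so for large $n$,
$$
P(A_n^c)\le\exp\Big(-\lfloor n/m\rfloor\big(1-\Phi(\sqrt{\log n})\big)\Big)\le e^{-n^{1/3}}.
$$
On $A_n$, every sequence $x_0=0,x_1,\dots,x_n$ with steps of length at most $M$ satisfies
\begin{equation}\label{far}
2\max_{k\le n}\big|x_k-\Sigma(\theta)^{1/2}B(k)\big|\ge\sigma\sqrt{m\log n}-Mm\ge\frac{\sigma^2}{4M}\log n-M.
\end{equation}
The Borel--Cantelli lemma now gives the theorem with $c=\sigma^2/(8M)$.\qed

\subsection{Proof of Theorem~\ref{HMM-FCLT}}

Take $B$ from Theorem~\ref{HMM-KMT}. Outside an event of probability $O(1/n)$, we have $R_n(\theta)\le C\log n$, and $B$ oscillates by at most $C\log n$ on each interval $[k-1,k]$, $k\le n$. In that case
$$
\sup_{t\le1}\big|\Xi_n(t)-\Sigma(\theta)^{1/2}n^{-1/2}B(nt)\big|\le Cn^{-1/2}\log n.
$$
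Since $t\mapsto n^{-1/2}B(nt)$ is a standard Brownian motion, this proves the upper bound.

For the lower bound, let $A$ be the finite set of possible values of $\Xi_n$, and put $\eps_n=\sigma^2(\log n)/(10M\sqrt n)$. By \eqref{far} and Brownian scaling, for large $n$ the path $\Sigma(\theta)^{1/2}B$ lies within $\eps_n$ of $A$ with probability at most $e^{-n^{1/3}}<1-\eps_n$. As $P(\Xi_n\in A)=1$, we conclude that $\pi_n(\theta)\ge\eps_n$.\qed

\subsection{Proof of Theorem~\ref{HMM-MLE}}

Let $s_n$ and $H_n$ be the gradient and the Hessian of $\log p^\theta(Z_1^n)$ at $\theta_0$. Differentiating $\sum_{z_1^n}p^\theta(z_1^n)=1$ gives $E[s_n]=0$ and $\Cov(s_n)=-E[H_n]$. Theorem~\ref{HMM-KMT} therefore provides $B$ with
\begin{equation}\label{score}
s_n=\mathsf J^{1/2}B(n)+O(\log n)\quad\text{a.s.}
\end{equation}
Apply the same theorem to the entries of $H_n$, and use the law of the iterated logarithm for Brownian motion. Almost surely, both $s_n$ and $H_n+n\mathsf J$ are $O(\sqrt{n\log\log n})$. By Lemma~\ref{forgetting}, the third derivatives of $\log p^\theta(Z_1^n)$ are $O(n)$ uniformly near $\theta_0$.

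Put $e_n=\theta_n-\theta_0$. On $\mathcal E$, the point $\theta_n$ is eventually a critical point of the likelihood, so Taylor's formula gives
$$
0=s_n-n\mathsf Je_n+O\big(\sqrt{n\log\log n}\,|e_n|+n|e_n|^2\big).
$$
Because $e_n\to0$, the remainder is $o(n|e_n|)$. Since $\mathsf J$ is nonsingular, it follows that $e_n=O(\sqrt{n^{-1}\log\log n})$. Substituting this back,
$$
ne_n=\mathsf J^{-1}s_n+O(\log\log n)\quad\text{a.s. on }\mathcal E.
$$
Together with \eqref{score}, this proves the first assertion.

Finally, suppose that some Brownian motion $B$ makes the remainder $o(n^{-1}\log n)$ on a subset of $\mathcal E$ of positive probability. By the last display, $s_n-\mathsf J^{1/2}B(n)=o(\log n)$ almost surely on that subset. This contradicts Theorem~\ref{HMM-Lower}.\qed

\end{document}
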